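# Nonlinear Stability of Incoherent Waves in the Statistical Theory of Derivative Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical theory of modulational instability for derivative NLS equations is carried beyond the linear approximation. For the kinetic equation of the Kaup–Newell equation, with or without a cubic term, we find a necessary and sufficient condition for small perturbations of a smooth, rapidly decreasing spectrum to stay comparable to their initial size for all time. The condition is that an explicit plane curve be simple and regular. Under it, the solutions are global and bounded in every Sobolev norm, with smallness required only in a scale-invariant norm. A growing linear mode gives nonlinear instability. We also correct the dispersion relation of the general derivative NLS class and obtain exact thresholds for Lorentzian and Gaussian spectra.

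## 1. Introduction

A weakly nonlinear wave train can be unstable to slow modulations (Benjamin and Feir 1967). For a random wave field this modulational instability (MI) competes with the spread of group velocities. The statistical approach (Alber 1978) describes the competition by a closed equation for

$$\rho(x,y,t)=\langle\Psi(x,t)\Psi^*(y,t)\rangle,\qquad n(x,t)=\rho(x,x,t),$$

near a homogeneous state $\rho_0=\int f(k)e^{ik(x-y)}dk$ of intensity $n_0=\int f\,dk$.

Grecu, Grecu and Visinescu (2006) applied this approach to

$$i\Psi_t+\tfrac12\Psi_{xx}+\lambda|\Psi|^2\Psi+i\mu|\Psi|^2\Psi_x+i\nu(|\Psi|^2)_x\Psi=0.\tag{1}$$

This class contains the NLS equation ($\mu=\nu=0$), the Kaup–Newell equation dNLS I ($\lambda=0$, $\mu=\nu$) and the Chen–Lee–Liu equation dNLS II ($\lambda=\nu=0$). They studied the linearized problem for $\delta$ and Lorentzian spectra and left the Gaussian open. Marklund and Shukla (2006) obtained the linear dispersion relation for dNLS I.

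The rigorous results known to us concern nonlinearities without derivatives. Relative energy controls certain defocusing equilibria (Lewin and Sabin 2015, Hadama and Hong 2024), and scattering holds in higher dimensions (Collot and de Suzzoni 2022). For the one-dimensional cubic equation, Athanassoulis et al (2020) proved linear Landau damping under a condition of the type of Penrose (1960). On the circle, Athanassoulis (2026) used such a condition to control perturbations of size $\varepsilon$ up to times of order $\varepsilon^{-1/5}$.

Our aim is a sharp nonlinear result, valid for all time, for $\mu=\nu\ne0$ and any real $\lambda$. The kinetic equation is then

$$i\rho_t+\tfrac12(\partial_x^2-\partial_y^2)\rho+2\lambda[n(x)-n(y)]\rho+2i\mu[\partial_x(n(x)\rho)+\partial_y(n(y)\rho)]=0.\tag{2}$$

It loses derivatives in energy estimates, and it does not evolve the operator $\rho$ unitarily. For $\operatorname{Im}z>0$, and on the real axis by continuity, put

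$$g(z)=\int\frac{f(k)}{k-z}\,dk,\qquad m(z)=1+2\mu g(z),\qquad \Phi(z)=\frac{z-\lambda/\mu}{m(z)}.\tag{3}$$

The stability condition is

**(P)** *$\Phi$ is one-to-one on $\mathbb R$, and $\Phi'$ has no real zero.*

We write $\rho=\rho_0+u$ and identify kernels with operators on $L^2(\mathbb R)$. Let $\mathcal X$ be the space of Hermitian kernels lying in every Sobolev space $H^j(\mathbb R^2)$. Let $\|u\|_r=(\operatorname{Tr}|u|^r)^{1/r}$ be the Schatten norm and $\|u\|$ the operator norm. Up to a constant, $\|u\|_2$ is the $L^2$ norm of the Wigner transform of $u$. The Schatten norms are invariant under the scaling of dNLS I.

**Theorem.** *Let $f\ge0$ be a nonzero Schwartz function such that $m$ has no real zero. (The last condition is automatic if $f>0$.)*

*(i) Assume (P) and let $2\le r<\infty$. There are $\varepsilon,C>0$ such that every $u(0)\in\mathcal X$ with $\|u(0)\|_r\le\varepsilon$ gives a unique solution of (2) with $u\in C^1(\mathbb R;\mathcal X)$. For all $t$ and $j$,*

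$$C^{-1}\|u(0)\|_r\le\|u(t)\|_r\le C\|u(0)\|_r,\qquad \sup_t\|u(t)\|_{H^j}<\infty.\tag{4}$$

*(ii) If (P) fails, no choice of $\varepsilon,C$ gives the upper bound in (4) with $r=2$.*

*(iii) If the linearized equation has a growing mode, there are $\theta>0$ and data with $\rho(0)\ge0$ and $u(0)\to0$ in every $H^j$, whose solutions reach $\|u(t)\|_2\ge\theta$.*

Sections 2 and 3 treat the linear problem for the class (1). Section 4 transforms (2) and solves it locally in time. Part (i) is proved in Section 5, and parts (ii) and (iii) in Section 6.

## 2. Kinetic equation. Dispersion relation

Define the current $J$ by $\langle\Psi^*\Psi_x\rangle=\frac12n_x+iJ$. With unmarked fields taken at $x$, Gaussian decoupling gives

$$\langle|\Psi|^2\Psi\,\Psi^*(y)\rangle=2n\rho,\qquad \langle\Psi^2\Psi_x^*\,\Psi^*(y)\rangle=(n_x-2iJ)\rho,$$
$$\langle|\Psi|^2\Psi_x\,\Psi^*(y)\rangle=n\,\partial_x\rho+(\tfrac12n_x+iJ)\rho.$$

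This closure defines the model. With $p=-i\partial_x$ it leads to

$$i\rho_t=\mathcal H\rho-\rho\mathcal H^*,\qquad \mathcal H=\tfrac12p^2-2\lambda n+\tfrac{\mu+\nu}{2}(np+pn)-i\nu n_x+(\mu-\nu)J.\tag{5}$$

This is eq. (14) of Grecu et al (2006), and it is (2) when $\mu=\nu$. In passing to their eq. (18), those authors replace the current $\int kF\,dk$ of the Wigner function $F$ by $k\int F\,dk$. The dispersion relation must therefore be derived again.

Take the Wigner function $f(\kappa)+W(\kappa)e^{i(Qx-\Omega t)}$ with $Q>0$. Set

$$n_1=\int W d\kappa,\quad J_1=\int\kappa W d\kappa,\quad \omega=\Omega/Q-(\mu+\nu)n_0,\quad f_\pm=f(\kappa\pm Q/2).$$

To first order in $W$, (5) reads

$$Q(\omega-\kappa)W=(f_--f_+)\big[((\mu+\nu)\kappa-2\lambda)n_1+(\mu-\nu)J_1\big]+\nu Q(f_-+f_+)n_1.$$

Integration in $\kappa$ gives $J_1=(\omega-(\mu+3\nu)n_0)n_1$. Dividing by $\omega-\kappa$ before integrating, we find that the growing modes correspond to the roots with $\operatorname{Im}\omega>0$ of

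$$D(\omega,Q):=1+\nu(g_++g_-)-B\,\frac{g_+-g_-}{Q}=0,\tag{6}$$

where $g_\pm=g(\omega\pm Q/2)$ and $B=2\mu\omega-2\lambda-(\mu-\nu)(\mu+3\nu)n_0$. At $Q=0$, difference quotients mean derivatives.

For $\mu=\nu\ne0$, (6) agrees after rescaling with the dissipationless relation of Marklund and Shukla (2006). In this case it factorizes:

$$D=m(\omega+\tfrac Q2)\,m(\omega-\tfrac Q2)\,\Delta,\qquad \Delta(\omega,Q)=\frac{\Phi(\omega+Q/2)-\Phi(\omega-Q/2)}{Q}.\tag{7}$$

## 3. Solution of the dispersion relation

**General spectra for $\mu=\nu\neq0$.** Let $f$ be as in the Theorem. Then $|g^{(j)}(z)|\le C_j(1+|z|)^{-1-j}$ on the closed upper half-plane, and $\operatorname{Im}g>0$ in its interior. Hence $|m|$ is bounded below, and $h=1/m-1$ satisfies the same estimates as $g$. So $\Phi-z$ is bounded and $\Phi'-1=O(1/|z|)$. It follows that $\Delta\to1$ as $|\omega|+|Q|\to\infty$.

Condition (P) says exactly that $\Delta$ has no real zero. By the argument principle, the number of zeros with $\operatorname{Im}\omega>0$ is then independent of $Q$. It is zero for large $Q$. Therefore

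$$\text{(P)}\iff\inf\{|\Delta(\omega,Q)|:\operatorname{Im}\omega\ge0,\ Q\in\mathbb R\}>0.\tag{8}$$

For example, measure wave numbers from $\lambda/\mu$, and suppose $f>0$ and $kf'(k)\le0$. For real $k,k'=\omega\pm Q/2$,

$$\operatorname{Im}D=2\pi\mu\,\frac{kf(k')-k'f(k)}{k-k'}.$$

The fraction is clearly positive for distinct $k,k'$ with $kk'\le0$. It is positive for $kk'>0$ because $(f/k)'<0$, and it equals $f-kf'>0$ on the diagonal. Thus *every positive spectrum with a single peak at $\lambda/\mu$ satisfies (P), whatever its intensity.*

**Lorentzian spectrum.** Let $\lambda,\mu,\nu$ be arbitrary and $f=n_0\sigma/[\pi((k-k_0)^2+\sigma^2)]$. Then $g=n_0/(k_0-i\sigma-z)$, and (6) is the quadratic equation

$$(\omega-k_0+i\sigma-(\mu+\nu)n_0)^2=\tfrac14Q^2-2n_0(\lambda-\mu k_0)+4\nu^2n_0^2-2i\mu n_0\sigma.$$

For real $a,b$, one has $|\operatorname{Im}\sqrt{a+ib}|>\sigma$ exactly when $a<b^2/(4\sigma^2)-\sigma^2$. The instability region is therefore

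$$\tfrac14Q^2<2n_0(\lambda-\mu k_0)+(\mu^2-4\nu^2)n_0^2-\sigma^2.\tag{9}$$

For $k_0=0$, dNLS I has no growing mode, while dNLS II has a long-wave instability exactly when $\sigma<|\mu|n_0$. These statements replace the regions reported by Grecu et al (2006).

**Gaussian spectrum.** Let $f=n_0(2\pi\sigma^2)^{-1/2}e^{-(k-k_0)^2/2\sigma^2}$. Assume $\nu(\nu-\mu)\ge0$, which covers NLS, dNLS I and dNLS II. We show that growing modes exist if and only if

$$\sigma^2<\Theta:=2n_0(\lambda-\mu k_0)+(\mu+\nu)(\mu-3\nu)n_0^2.\tag{10}$$

Put $s=k-k_0$ and $E(s)=e^{s^2/2\sigma^2}$. Integration by parts gives $\sigma^2g'=-n_0-sg$, that is, $(Eg)'=-n_0E/\sigma^2$. Also $E\operatorname{Im}g$ is a positive constant on the real axis.

Suppose $\omega=k_0+s_0$ is a real root with $Q>0$. Write $D=1+a_+g_++a_-g_-$, where $a_\pm=\nu\mp B/Q$. Let $I$, $\bar s$ and $v$ be the mass, mean and variance of the weight $E\,ds$ on $|s-s_0|\le Q/2$, and let $E_\pm=E(s_0\pm Q/2)$.

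The equation $\operatorname{Im}D=0$ gives $a_\pm=\pm\tau E_\pm$ for a real $\tau$. Then $D=0$ gives $\tau n_0I=\sigma^2$. Integrating $E'$ and $((s-s_0)E)'$ yields

$$\sigma^2(E_+-E_-)=I\bar s,\qquad \tfrac12\sigma^2Q(E_++E_-)=I\,[\sigma^2+v+\bar s(\bar s-s_0)].$$

Comparing these with $a_++a_-=2\nu$ and $a_+-a_-=-2B/Q$, we obtain

$$\bar s=2\nu n_0,\qquad \Theta-\sigma^2=v+2(\nu-\mu)n_0(\bar s-s_0).$$

Since $E$ is even and increases with $|s|$, the number $\bar s-s_0$ has the sign of $s_0$. It therefore has the sign of $\bar s$, which is that of $\nu$. So a real root with $Q>0$ forces $\Theta>\sigma^2$. At $Q=0$,

$$D=1+Bn_0/\sigma^2+(2\nu+Bs_0/\sigma^2)\,g,$$

which has a real root exactly when $\Theta=\sigma^2$.

For fixed $Q$, $D\to1$ as $|\omega|\to\infty$, locally uniformly in the parameters. The number of roots with $\operatorname{Im}\omega>0$ can thus change only through a real root.

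- If $\sigma^2>\Theta$, let $\sigma\to\infty$. No real root occurs, and $D\to1$ uniformly. So there is no growing mode. By continuity there is none when $\sigma^2=\Theta$.
- If $\sigma^2<\Theta$, take $Q=0$ and let $\lambda\to+\infty$. No real root occurs, and $D(\sqrt\lambda\,\zeta,0)\to1+2n_0/\zeta^2$ locally uniformly for $\operatorname{Im}\zeta>0$. Hurwitz's theorem gives a root with $\operatorname{Im}\omega>0$. So there is one at the original parameters, and it persists for small $Q>0$.

This proves (10), which is Alber's threshold when $\mu=\nu=0$. For $\mu=\nu\ne0$ we have also shown that the Gaussian satisfies (P) exactly when $\sigma^2>\Theta$.

## 4. Dual kinetic equation. Local solutions

From now on $\mu=\nu\neq0$, $c=2\mu$, and $f$ is as in the Theorem. Multiplying $\rho$ by $e^{-i(\lambda/\mu)(x-y)}$ and passing to a moving frame, we may assume

$$\lambda=0,\qquad \mathcal H=\tfrac12p^2+cp\eta,\qquad \eta=n[u],$$

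where $n[v](x)=v(x,x)$. This only translates $f$, and it preserves the Schatten norms. Equation (2) becomes $\rho_t=\mathcal L_\eta\rho$, where

$$\mathcal L_\eta v=\tfrac i2(\partial_x^2-\partial_y^2)v-c\,\partial_x(\eta(x)v)-c\,\partial_y(\eta(y)v).$$

We also use the operator

$$\tilde{\mathcal L}_\eta v=-i(\mathcal H^*v-v\mathcal H)=\tfrac i2(\partial_x^2-\partial_y^2)v-c\,\eta(x)\partial_xv-c\,\eta(y)\partial_yv.$$

**Triangular operators.** Put $\partial=\partial_x+\partial_y$, so that $[p,v]=-i\partial v$. Let $\Pi$ multiply a kernel by the indicator of $y>x$. Kernels supported in $y\ge x$ are called triangular.

We describe Fourier kernels $\hat v(k,k')$ by the variables $\kappa=(k+k')/2$ and $Q=k-k'$. By the Paley–Wiener theorem, an $L^2$ kernel is triangular exactly when $\hat v$, as a function of $\kappa$, is in the Hardy space of the upper half-plane for almost every $Q$. We write $b\circ v$ for the operator with Fourier kernel $b\hat v$.

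We use Theorem A of Conde-Alonso et al (2023) in dimension one. It states that if $b(a,a')$ is $C^1$ off the diagonal and $|b|+|a-a'||\nabla b|$ is bounded, then multiplication of kernels by $b$ is bounded in $\|\cdot\|_r$ for $1<r<\infty$. This applies to $\Pi$. It applies to $\Delta$ because $(k-k')\partial_k\Delta=\Phi'(k)-\Delta$, and symmetrically in $k'$. Under (P) it also applies to $1/\Delta$. For $r=2$ these bounds are elementary.

**The transformation.** The symbol of $\Pi\rho_0$ is $-ig$. Define

$$M=1+ic\,\Pi\rho=m(p)+ic\,\Pi u,\qquad N=M^{-1},\qquad \Xi=N\rho N^*.\tag{11}$$

The inverse exists and is triangular. Indeed, $N_0=m(p)^{-1}$ is triangular, and a triangular Hilbert–Schmidt operator has spectral radius zero (Gohberg and Krein 1970). Since $M-M^*=ic\rho$, we have $N-N^*=-ic\,\Xi$. Hence

$$N=1-ic\,\Pi\Xi=N_0+F,\qquad F=-ic\,\Pi w,$$

where $w=\Xi-\Xi_0$, $\Xi_0=\xi(p)$ and $\xi=2\pi f/|m|^2$.

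To see that $w\in\mathcal X$, note that $\partial^l\Pi u=\Pi\partial^lu$ is Hilbert–Schmidt for every $l$. So is $\partial^lF$, because $F=-icN(\Pi u)N_0$ and $\partial N=-N(\partial M)N$. Now

$$w=F\rho N^*+N_0\rho F^*+N_0uN_0^*.$$

Commuting $p^j$ through $F$ onto $\rho$ bounds $\|p^jw\|_2$ in terms of $\|u\|_{H^j}$ and $\|N\|$. Since $w$ is Hermitian, $\|wp^j\|_2$ has the same bound.

The same argument applies to the inverse map $\rho=M\Xi M^*$. Thus $u\mapsto w$ is a smooth bijection of $\mathcal X$ with smooth inverse. The formula for $F$ also shows that

$$C^{-1}\|u\|_r\le\|w\|_r\le C\|u\|_r\quad\text{when either norm is small.}\tag{12}$$

For any smooth real $\eta$, differentiating the step function in $\Pi$ gives

$$(\partial_t-\mathcal L_\eta)M=ic\,\Pi(\partial_t-\mathcal L_\eta)\rho+c\,(\eta-n[u])'\,\delta(x-y),$$
$$(\partial_t-\tilde{\mathcal L}_\eta)N=-ic\,\Pi(\partial_t-\tilde{\mathcal L}_\eta)\Xi-c\,(\eta-n[w])'\,\delta(x-y).$$

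Moreover, $iM_t=\mathcal HM-M\mathcal H^*$ is equivalent to $iN_t=\mathcal H^*N-N\mathcal H$. In each line the function part and the $\delta$ part must vanish separately. Hermitian symmetry supplies the half-plane $y<x$, and $\eta$, $n[u]$, $n[w]$ decay at infinity. So (2) is equivalent to $\Xi_t=\tilde{\mathcal L}_\eta\Xi$ with $\eta=n[w]$, that is, to the *dual equation*

$$w_t=\tilde{\mathcal L}_{n[w]}w+S[n[w]],\qquad S[\eta]=-c\,(\eta(x)-\eta(y))\,\partial_x\Xi_0.\tag{13}$$

No derivative falls on $\eta$ here, and $\|S[\eta]\|_{H^j}\le C_j\|\eta\|_{H^j}$.

**A linear estimate.** Let $\eta$ be real and continuous in time with values in every $H^j(\mathbb R)$. Standard energy estimates give a propagator $Y(t)$, with $iY_t=\mathcal H^*Y$ and $Y(0)=1$, which is invertible on every $H^j(\mathbb R)$. Duhamel's formula then solves $v_t=\tilde{\mathcal L}_\eta v+S$ in $\mathcal X$. On $[0,T]$ with $T\le1$, we claim that for $j\ge1$

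$$\mathcal N_j(v):=\sup_t\|v\|_{H^j}+\|n[v]\|_{L^2_tH^j}\le C_j\Big(\|v(0)\|_{H^j}+\int_0^T\mathcal E_j\,dt\Big),\tag{14}$$

$$\mathcal E_j=\|\eta\|_{H^2}\|v\|_{H^j}+\|\eta\|_{H^j}\|v\|_{H^2}+\|S\|_{H^j}.$$

The middle term is omitted for $j=1$.

In the $H^j$ energy estimate, the terms with at most one derivative on $\eta$ cost $\|\eta'\|_{L^\infty}\|v\|_{H^j}$, after an integration by parts. Those with $l\ge2$ derivatives on $\eta$ cost $\|\eta\|_{H^l}\|v\|_{H^{j-l+2}}$, by Sobolev embedding in one variable. Interpolation gives $\frac d{dt}\|v\|_{H^j}\le C_j\mathcal E_j$.

For the trace, put $\phi=\partial^{j-1}v$ and $R=\phi_t-\frac i2(\partial_x-\partial_y)\partial\phi$. Then $\|R\|_2\le C_j\mathcal E_j$. Integration by parts gives an identity of the type used by Planchon and Vega (2009):

$$\frac d{dt}\operatorname{Im}\iint_{y>x}\bar\phi\,\partial\phi=-\int|\partial_x^jn[v]|^2dx+2\operatorname{Im}\iint_{y>x}\bar R\,\partial\phi.$$

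Integrating in time, and using $\|n[v]\|_{H^{j-1}}\le C\|v\|_{H^j}$ for the lower derivatives, proves (14).

**Iteration.** Start from $w^0=0$, and solve $w^{l+1}_t=\tilde{\mathcal L}_{n[w^l]}w^{l+1}+S[n[w^l]]$ with datum $w(0)$. With $a_j^l=\mathcal N_j(w^l)$, (14) gives

$$a_j^{l+1}\le C_j\|w(0)\|_{H^j}+C_jT^{1/2}\big(a_2^la_j^{l+1}+a_j^la_2^{l+1}+a_j^l\big).$$

For $T$ depending only on $\|w(0)\|_{H^2}$, we get $a_2^l\le2C_2\|w(0)\|_{H^2}$. Applying the inequality on successive short subintervals then bounds each $a_j^l$ on $[0,T]$, uniformly in $l$.

The difference $w^{l+1}-w^l$ has zero datum and the source

$$S[\zeta]-c(\zeta(x)\partial_x+\zeta(y)\partial_y)w^l,\qquad \zeta=n[w^l-w^{l-1}].$$

Its $H^1$ norm is at most $C\|\zeta\|_{H^1}(1+\|w^l\|_{H^2})$. After decreasing $T$, the iteration is therefore a contraction in $\mathcal N_1$. By interpolation it converges in every $H^j$. The same difference estimate gives uniqueness, and negative times are treated in the same way.

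Thus *(13) has a unique local solution in $\mathcal X$, which continues as long as $\|w\|_{H^2}$ stays bounded.*

## 5. Nonlinear stability analysis

Assume (P), and take a solution on its maximal interval. The idea is to express the response of the background through the failure of the propagator to be unitary.

The propagator of $\mathcal H$ is $V=(Y^*)^{-1}$. From $p\mathcal H^*=\mathcal Hp$ we get $pY=Vp$. Together with the equations for $N$ and $\Xi$, this gives

$$VpV^*=p,\qquad Y^*pY=p,\qquad N(t)=YN(0)Y^*,\qquad \Xi(t)=Y\Xi(0)Y^*.\tag{15}$$

Put $G=VV^*=(YY^*)^{-1}$ and $X=G-1$. Then $X$ is Hermitian and $X(0)=0$.

**Step 1: $X(t)$ is continuous in $\|\cdot\|_2$.** With $h=1/m-1$, the third identity in (15) gives

$$YY^*-1=F(t)-YF(0)Y^*-K,\qquad K=Yh(p)Y^*-h(p).$$

Here $K(0)=0$ and $iK_t=\mathcal H^*K-K\mathcal H+c[\eta,ph(p)]$. By Plancherel's theorem,

$$\|[\eta,ph(p)]\|_2\le C\|\eta'\|_{L^2}\|(kh)'\|_{L^2}.$$

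Duhamel's formula shows that $K$ is continuous in $\|\cdot\|_2$. The same then holds for $YY^*-1$ and for $X$.

**Step 2: expansion in $X$.** Suppose $\|X\|\le\frac12$, so that $\|Y\|^2\le2$. Let $\varphi$ be a constant plus a function whose $j$-th derivative is $O((1+|k|)^{-1-j})$ for every $j\ge0$. We claim that

$$Y\varphi(p)Y^*=\varphi(p)-\frac{k\varphi(k)-k'\varphi(k')}{k-k'}\circ X+R_\varphi,\qquad \|R_\varphi\|_r\le C_\varphi\|X\|\,\|X\|_r,\tag{16}$$

$$\|Y\varphi(p)Y^*-\varphi(p)\|_r\le C_\varphi\|X\|_r.\tag{17}$$

The constants do not depend on time.

For $\varphi=1$ this is the identity $G^{-1}=1-X+X^2G^{-1}$. For nonreal $z$, (15) gives $V(z-p)V^*=z-p+zX$. With $P_z=(z-p)^{-1}$, inversion and the resolvent identity give

$$YP_zY^*=P_z-zP_zXP_z+z^2P_zXP_zX\,YP_zY^*.\tag{18}$$

For decaying $\varphi$ we use the Helffer–Sjöstrand formula (Davies 1995, §2.2),

$$\varphi(p)=-\frac1\pi\int_{\mathbb C}\partial_{\bar z}\tilde\varphi(z)\,P_z\,d^2z,\qquad |\partial_{\bar z}\tilde\varphi|\le C|\operatorname{Im}z|^3(1+|z|)^{-5},$$

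where $\tilde\varphi$ is the almost analytic extension of order three. The integrals $\int|\partial_{\bar z}\tilde\varphi||z|^l|\operatorname{Im}z|^{-l-1}d^2z$ converge for $l=0,1,2$. The multiplier of $X$ in $zP_zXP_z$ is $z/((z-k)(z-k'))$, which is the divided difference of $k/(z-k)$. Integrating (18) therefore proves (16) and (17).

**Step 3: the Schatten bound.** Take $\varphi=1/m$, so that $k\varphi=\Phi$. Then (15) and (16) give

$$F(t)=-\Delta\circ X+R_{1/m}+YF(0)Y^*.\tag{19}$$

The operator $F(t)$ is triangular. By (8), $1/\Delta$ is bounded and analytic for $\operatorname{Im}\kappa>0$, so $\Delta^{-1}\circ F(t)$ is triangular too. Applying $\Delta^{-1}\circ$ and then $1-\Pi$ removes the unknown $F(t)$:

$$(1-\Pi)X=(1-\Pi)\big[\Delta^{-1}\circ(R_{1/m}+YF(0)Y^*)\big].$$

Since $X$ is Hermitian, it is the sum of $(1-\Pi)X$ and its adjoint. Hence, as long as $\|X\|\le\frac12$,

$$\|X\|_r\le C_r\big(\|w(0)\|_r+\|X\|\,\|X\|_r\big).\tag{20}$$

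We have $\|X\|\le\|X\|_r$ and $X(0)=0$. For small $\|w(0)\|_r$, Step 1 and a continuity argument give $\|X(t)\|_r\le2C_r\|w(0)\|_r$ on the whole maximal interval.

Now $\|X\|$ is small, so (20) with exponent 2 also gives $\|X\|_2\le C\|w(0)\|_2$. This does not require $\|w(0)\|_2$ to be small. Returning to (19) and using $F-F^*=-icw$, we obtain

$$\|w(t)\|_r\le C\|w(0)\|_r,\qquad \|w(t)\|_2\le C\|w(0)\|_2.\tag{21}$$

In particular $\|F\|$ stays small, so $\|N\|$ and $\|M\|$ are uniformly bounded.

**Step 4: Sobolev bounds.** Put $L=Np$. By (15), $L(t)Y=YL(0)$, and hence

$$L(t)^j\,\Xi(t)=YL(0)^j\,\Xi(0)Y^*.$$

Let $\varphi_j=\Phi^j\xi$, a Schwartz function, and set $B_j=L^j\Xi-\varphi_j(p)$. Moving each factor $p$ to the right gives

$$L^j=N^jp^j+\sum_{l<j}A_{jl}\,p^l.$$

Each $A_{jl}$ is a sum of products of factors $N$ and $\partial^qF$ with $1\le q\le j-1$. Every product contains at least one factor of the second kind. Therefore

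$$B_j=N^jp^jw+(N^j-N_0^j)p^j\Xi_0+\sum_{l<j}A_{jl}\,p^l\Xi.\tag{22}$$

This shows that $B_j(0)$ is Hilbert–Schmidt. Since

$$B_j(t)=YB_j(0)Y^*+\big(Y\varphi_j(p)Y^*-\varphi_j(p)\big),$$

estimate (17) bounds $\|B_j(t)\|_2$ uniformly in time.

The last two terms of (22) are bounded in $\|\cdot\|_2$ by a polynomial in $\|w\|_{H^{j-1}}$. Multiplying by $M^j$, we bound $\|p^jw\|_2=\|wp^j\|_2$ in the same way. Induction from (21) gives $\sup_t\|w\|_{H^j}<\infty$ for every $j$.

By Section 4 the solution is global, and the bounds transfer from $w$ to $u$. After decreasing $\varepsilon$, the upper bound in (4) can be applied from time $t$ back to time 0. This gives the lower bound and proves (i). ∎

## 6. Necessity of the criterion. Nonlinear instability

Write (13) as $w_t=\mathcal Aw+\mathcal B(w,w)$, where $\mathcal A$ is linear and

$$\mathcal B(v,w)=-c\big(n[v](x)\partial_x+n[v](y)\partial_y\big)w.$$

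Since $ck\xi(k)=-2\operatorname{Im}\Phi(k)$, the linearized equation $w_t=\mathcal Aw$ reads

$$i\hat w_t=Q\Big(\kappa\hat w+b_Q(\kappa)\int\hat w\,d\kappa\Big),\qquad b_Q=\frac1\pi\operatorname{Im}\Delta(\kappa,Q).\tag{23}$$

Cauchy's formula gives $\Delta(\omega,Q)=1+\int b_Q(\kappa)(\kappa-\omega)^{-1}d\kappa$.

**Proof of (ii).** Suppose the upper bound in (4) holds with $r=2$. By (12) it holds for $w$ as well.

Take data $\epsilon w_0$ with $w_0\in\mathcal X$. On any bounded time interval, Section 4 gives a solution of size $O(\epsilon)$ in $H^2$. By (14) with $j=1$, it differs from $\epsilon e^{t\mathcal A}w_0$ by $O(\epsilon^2)$ in $H^1$. Letting $\epsilon\to0$, we get $\|e^{t\mathcal A}w_0\|_2\le C\|w_0\|_2$ for all $t\ge0$. Concentrating the data near $\pm Q$ gives the same bound in $L^2(d\kappa)$ for (23) at each fixed $Q>0$.

For a Schwartz datum $\phi(\kappa)$, put $\psi=iQ\int_0^\infty e^{iQ\omega t}\hat w\,dt$. Then $\|\psi\|_{L^2}\le C\|\phi\|_{L^2}/\operatorname{Im}\omega$. From (23), first for large $\operatorname{Im}\omega$ and then by analyticity,

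$$\Delta(\omega,Q)\Big(\frac{\phi}{\kappa-\omega}-\psi\Big)=\frac{b_Q}{\kappa-\omega}\int\frac{\phi(\kappa')}{\kappa'-\omega}\,d\kappa'.$$

Taking the supremum over $\|\phi\|_{L^2}=1$ gives

$$\sqrt{\pi\operatorname{Im}\omega}\;\Big\|\frac{b_Q}{\kappa-\omega}\Big\|_{L^2}\le(C+1)\,|\Delta(\omega,Q)|.$$

By continuity this also holds at $Q=0$.

If $\Delta(\omega_0,Q)=0$ for a real $\omega_0$, then $b_Q\not\equiv0$. At $\omega=\omega_0+is$ with $s\downarrow0$, the left side is at least a positive multiple of $\sqrt s$, while the right side is $O(s)$. This is impossible, so (P) holds. ∎

**Proof of (iii).** We follow the scheme of Grenier (2000). The zeros of $\Delta$ with $Q\ge0$ and $\operatorname{Im}\omega\ge0$ form a compact set. Let $\Lambda>0$ be the maximum of $Q\operatorname{Im}\omega$ on this set. Then $1/\Delta$ is bounded where $Q\operatorname{Im}\omega\ge\frac54\Lambda$.

By (23), the Laplace transform of $\int\hat w\,d\kappa$ is its value for the free flow ($b_Q=0$) divided by $\Delta$. Plancherel's theorem in time and the trace inequality therefore give

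$$\|e^{-5\Lambda t/4}\,n[e^{t\mathcal A}v]\|_{L^2(\mathbb R_+;H^j)}\le C_j\|v\|_{H^{j+1}}.$$

By Duhamel's formula,

$$\|e^{t\mathcal A}v\|_{H^j}\le C_je^{5\Lambda t/4}\|v\|_{H^{j+1}}.\tag{24}$$

On a small closed interval of positive $Q$, choose a measurable root $\omega(Q)$ with $Q\operatorname{Im}\omega\ge\frac34\Lambda$. Put $\beta=1/(\kappa-\omega(Q))$ for these $Q$, and $\beta=0$ for the other positive $Q$. Extend it by $\beta(k,k')=-\overline{\beta(k',k)}$. The Fourier kernel $k'\beta$ is bounded and supported in a strip about the diagonal, so it defines a bounded operator $Z$.

Let $w_1=e^{t\mathcal A}(Z\Xi_0+\Xi_0Z^*)$. The Fourier kernel of $w_1(0)$ is $\beta\,(k'\xi(k')-k\xi(k))$. For each chosen $Q$ this is a multiple of the eigenfunction $b_Q/(\kappa-\omega(Q))$ of (23). Hence $a(t)=\|w_1(t)\|_2$ satisfies

$$\|w_1(t)\|_{H^j}\le C_ja(t),\qquad a(s)\le e^{-3\Lambda(t-s)/4}a(t)\quad(0\le s\le t).$$

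For $l\ge2$ solve $\partial_tw_l=\mathcal Aw_l+\sum_{q=1}^{l-1}\mathcal B(w_q,w_{l-q})$, with $w_2(0)=Z\Xi_0Z^*\in\mathcal X$ and $w_l(0)=0$ for $l>2$. Since $\frac34l>\frac54$, induction and (24) give $\|w_l\|_{H^j}\le C_{jl}\,a^l$.

For an integer $K\ge2$, put $w^{\rm app}=\sum_{l\le K}\epsilon^lw_l$. While $\epsilon a\le1$, it solves (13) up to an error $O((\epsilon a)^{K+1})$ in $H^2$. Let $w$ be the exact solution with the same datum. Then

$$\Xi(0)=(1+\epsilon Z)\,\Xi_0\,(1+\epsilon Z)^*\ge0,$$

so $\rho(0)\ge0$ as well.

The difference $d=w-w^{\rm app}$ solves $d_t=\tilde{\mathcal L}_{n[w]}d+S[n[d]]+\mathcal B(d,w^{\rm app})$, up to the error above. As long as $\|w\|_{H^2}\le1$ and $\|w^{\rm app}\|_{H^3}\le1$, we apply (14) with $j=2$ on intervals of a fixed short length and obtain

$$\|d(t)\|_{H^2}\le C_K\int_0^te^{C_*(t-s)}(\epsilon a(s))^{K+1}ds,$$

where $C_*$ does not depend on $K$. Fix $K$ with $\frac34\Lambda(K+1)>C_*$. Then $\|d\|_{H^2}\le C(\epsilon a)^{K+1}$.

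For a small fixed $\theta_0$, the two assumed bounds therefore persist, and the solution exists, until $\epsilon a(t)=\theta_0$. At that time $\|w\|_2\ge\theta_0-C\theta_0^2\ge\theta_0/2$. Letting $\epsilon\to0$ and using (12) proves (iii). ∎

## 7. Conclusions

For the kinetic equation of dNLS I, with or without a cubic term, the curve $\Phi(\mathbb R)$ decides whether small inhomogeneities stay comparable to their initial size for all time. No monotonicity, analyticity or smallness of the spectrum is needed.

For a Gaussian spectrum the bounds (4) hold when

$$\sigma^2>2n_0(\lambda-\mu k_0)-4\mu^2n_0^2,$$

and the reverse strict inequality gives nonlinear instability. In particular, for dNLS I a Gaussian with $|k_0|<2\sigma$ is nonlinearly stable at every intensity.

All the results concern the closed kinetic equation, and we do not justify the closure from (1). For $\mu\ne\nu$, including dNLS II, and for the slowly decaying Lorentzian, only the linear statements are proved. We do not address whether the intensity perturbation decays in the nonlinear problem.

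## References

Alber, I.E. (1978) *Proc. Roy. Soc. London A* **363**, 525

Athanassoulis, A.G. (2026) arXiv:2604.16998

Athanassoulis, A.G., Athanassoulis, G.A., Ptashnyk, M., Sapsis, T. (2020) *Kinet. Relat. Models* **13**, 703

Benjamin, T.B., Feir, J.E. (1967) *J. Fluid Mech.* **27**, 417

Collot, C., de Suzzoni, A.-S. (2022) *Ann. H. Lebesgue* **5**, 429

Conde-Alonso, J.M., González-Pérez, A.M., Parcet, J., Tablate, E. (2023) *Ann. of Math.* **198**, 1229

Davies, E.B. (1995) *Spectral Theory and Differential Operators* (Cambridge Univ. Press)

Gohberg, I.C., Krein, M.G. (1970) *Theory and Applications of Volterra Operators in Hilbert Space* (Amer. Math. Soc.)

Grecu, A.T., Grecu, D., Visinescu, A. (2006) arXiv:nlin/0610030

Grenier, E. (2000) *Comm. Pure Appl. Math.* **53**, 1067

Hadama, S., Hong, Y. (2024) arXiv:2404.06730

Lewin, M., Sabin, J. (2015) *Comm. Math. Phys.* **334**, 117

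Marklund, M., Shukla, P.K. (2006) arXiv:physics/0601065

Penrose, O. (1960) *Phys. Fluids* **3**, 258

Planchon, F., Vega, L. (2009) *Ann. Sci. Éc. Norm. Supér.* **42**, 261

*Algebraic antecedents of Section 4.* For finite rank and zero background, (2) and (13) reduce to the vector Kaup–Newell and Chen–Lee–Liu systems. These systems, and gauge transformations between equations of this type, appear in the first and third entries below. The operator $\Pi\rho$ is an analytic form of the term $\psi\partial_x^{-1}\psi^*$ of the constrained KP hierarchy, treated in the second.

Morris, H.C., Dodd, R.K. (1979) *Physica Scripta* **20**, 505

Oevel, W., Strampp, W. (1993) *Comm. Math. Phys.* **157**, 51

Tsuchida, T., Wadati, M. (1999) arXiv:solv-int/9905004 and arXiv:solv-int/9908006
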